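\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\emb}{\mathrm{Emb}}
\newcommand{\ep}{\epsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Unitary gauge groups over finite complexes]{The Homotopy Type of a Unitary Gauge Group over a Finite Complex and Its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite complex with no $p$-torsion in homology, where the prime $p$ is large compared with $\dim X$. After $p$-completion, we give a homotopy decomposition of the gauge group of every complex vector bundle over $X$, of any rank $n$. As an application we show that the ranks of certain Hankel matrices of Chern classes classify these gauge groups up to homotopy, unless $n$ is close to a multiple of $p^2$. For every $n$ we determine which of them are equivalent to the gauge group of the trivial bundle. For $SU(n)$-bundles over simply connected 6-manifolds the results hold for $p\geq5$.
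\end{abstract}

\maketitle

\section{Introduction}

The \emph{gauge group} $\G(\xi)$ of a rank $n$ complex vector bundle $\xi$ over a finite complex $X$ is the topological group of its unitary automorphisms. For fixed $X$ and $n$ these groups fall into finitely many homotopy types~\cite{CS00}, and the basic problem is to decide which bundles give the same type. Most known answers concern spheres, or manifolds whose gauge groups can be reduced to those over a very small complex. For example, $SU(2)$- and $SU(3)$-gauge groups over $S^4$ are classified in~\cite{kono,HK06}, and $SU(3)$-gauge groups over $S^6$ in~\cite{HK07}. Cutler and So~\cite{CuSo} used a suspension splitting to decompose the gauge groups of $SU(n)$-bundles with $c_2=0$ over simply connected 6-manifolds.

In this paper we treat arbitrary bundles over a general base, at primes that exceed a bound independent of the rank. We write $\simeq_p$ for a homotopy equivalence between the $p$-completions of basepoint components. Throughout, $X$ is a connected finite CW-complex of dimension at most $2d+1$, $d\geq1$, with no $p$-torsion in homology, and $\xi,\xi'$ are bundles of rank $n$ over $X$. We work in one of two cases.
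\begin{itemize}
\item \textbf{Case A.} $p>6d^2+1$, and the bundles are arbitrary.
\item \textbf{Case B.} $X$ is a closed, simply connected 6-manifold, $d=3$, $p\geq5$, and the bundles are $SU(n)$-bundles with $n\geq3$.
\end{itemize}

To state our results write $S_k=S^{2k+1}=U(k+1)/U(k)$. Mimura, Nishida and Toda~\cite{MNT} showed that $U(n)\simeq_p\prod_{k=n-p+1}^{n-1}B_k$, where $B_k$ is built from the spheres $S_k,S_{k-p+1},\ldots$ and has a projection $q:B_k\to S_k$. For $k<0$ both spaces are points. Fix $w\in\Z$ and $\ep\in\{0,1\}$, and put $H_m=H^{2m+\ep}(X;\Z_p)$ for $0\leq m\leq d$. Let $H_m\otimes W$ denote a product of copies of $W$ indexed by a basis of $H_m$. Define $L_{w,\ep}(\xi)$ to be the homotopy fibre of
\begin{equation}\label{model}
\begin{gathered}
\prod_{m}H_m\otimes\Omega^{2m+\ep}B_{w+m}\longrightarrow\prod_{m\geq n-w}H_m\otimes\Omega^{2m+\ep}S_{w+m},\\
(x_m)\longmapsto\Big(\sum_{i\geq0}\big(c_i(\xi)\otimes E^{2i}q\big)(x_{m-i})\Big).
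\end{gathered}
\end{equation}
Here $c_i(\xi)$ acts by cup product and $E^{2i}:S_k\to\Omega^{2i}S_{k+i}$ is the iterated suspension. Our main theorem says that the gauge group is the product of these fibres.

\begin{thm}\label{thm_main}
In Cases A and B there is a homotopy equivalence
\[
\G(\xi)\simeq_p\prod_{w=n-p+1}^{n-1}\big(L_{w,0}(\xi)\times L_{w,1}(\xi)\big).
\]
\end{thm}

In particular $X$ and $\xi$ enter only through the graded group $H^*(X;\Z_p)$ and the action of the Chern classes on it. The closest earlier decomposition is that of Kishimoto, Kono and Tsutaya~\cite{KKT13}, who split gauge groups over spheres using unstable Adams operations. The $p$-local classifications in~\cite{KKT14,theriault17} are also over spheres, and need the rank to be bounded in terms of $p$. For instance, Theriault's classification over $S^4$ assumes $n\leq(p-1)^2+1$. In arbitrary rank, lower bounds for the number of homotopy types over spheres appear in~\cite{sutherland,HK06,FH}.

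In Section 5 we apply Theorem~\ref{thm_main} to the classification problem. At most one of the positive integers $n-j$ with $|j|<d$ is divisible by $p$. If there is none, put $r=0$. Otherwise fix this $j$, let $p^r$ be the exact power of $p$ dividing $n-j$, and put
\[
u_k(\xi)=\begin{cases}c_k(\xi)&j\geq0\\ c_k(-\xi)&j<0.\end{cases}
\]
For $i,a,b\geq0$ let
\[
\Theta_{i,a,b}(\xi):\bigoplus_{s=0}^{a}H^{i-2s}(X;\Z/p^r)\longrightarrow\bigoplus_{t=0}^{b}H^{i+2(|j|+1+t)}(X;\Z/p^r)
\]
be the block Hankel matrix whose $(t,s)$ entry is cup product with $u_{|j|+1+s+t}(\xi)$. Write $\Theta_i=\Theta_{i,d,d}$.

\begin{thm}\label{thm_class}
Assume Case A or B. If $r=0$, then $\G(\xi)\simeq_p\map(X,U(n))$ for every $\xi$. If $r=1$, then $\G(\xi)\simeq_p\G(\xi')$ if and only if
\[
\operatorname{rank}\Theta_{i,a,b}(\xi)=\operatorname{rank}\Theta_{i,a,b}(\xi')\qquad\text{for all }i,a,b.
\]
\end{thm}

For example, let $X=\C\PP^3$ and let $p\geq59$ divide $n$ exactly once. There are five homotopy types. They are separated by the first of $c_1,c_2,c_3$ that is nonzero mod $p$, if any, and by whether $c_1c_3-c_2^2$ vanishes mod $p$.

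When $r\geq2$ we do not obtain a complete classification in general. We do obtain a sufficient condition, a necessary condition, and an exact criterion for triviality.

\begin{thm}\label{thm_general r}
Assume Case A or B, and let $r\geq1$.
\begin{enumerate}
\item If $u_k(\xi)\equiv u_k(\xi')\pmod{p^r}$ for all $k>|j|$, then $\G(\xi)\simeq_p\G(\xi')$.
\item If $\G(\xi)\simeq_p\G(\xi')$, then $\operatorname{coker}\Theta_i(\xi)\cong\operatorname{coker}\Theta_i(\xi')$ for all $i$.
\item $\G(\xi)\simeq_p\map(X,U(n))$ if and only if $u_k(\xi)\equiv0\pmod{p^r}$ for all $k>|j|$.
\end{enumerate}
\end{thm}

For 6-manifolds we get the following classification, with no assumption on $c_2$.

\begin{thm}\label{thm_six}
Let $p\geq5$ and $n\geq3$. Let $\xi,\xi'$ be $SU(n)$-bundles over a closed, oriented, simply connected 6-manifold with no $p$-torsion in homology.
\begin{enumerate}
\item If $p\nmid n(n^2-1)(n^2-4)$, then $\G(\xi)\simeq_p\G(\xi')$.
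\item If $p^r$ exactly divides $n^2-4$, where $r\geq1$, then $\G(\xi)\simeq_p\G(\xi')$ if and only if $\gcd(c_3(\xi),p^r)=\gcd(c_3(\xi'),p^r)$.
\item If $p$ divides $n(n^2-1)$ exactly once, then $\G(\xi)\simeq_p\G(\xi')$ if and only if $\xi$ and $\xi'$ satisfy the same one of the following conditions mod $p$:
\[
c_2\not\equiv0;\qquad c_2\equiv0\text{ and }c_3\not\equiv0;\qquad c_2\equiv0\text{ and }c_3\equiv0.
\]
\end{enumerate}
\end{thm}

\begin{remark}
The same classification holds for the groups of automorphisms of determinant one. Their identity components differ from those above by a circle factor, which can be cancelled because a connected H-space of finite type is the product of a torus and the cover corresponding to the torsion subgroup of $\pi_1$.
\end{remark}

The paper is organized as follows. Section 2 collects facts about the spaces $B_k$ and odd spheres. In Section 3 we show that a unitary group acts on a Stiefel manifold with few frames by affine maps, up to homotopy. This is the main new ingredient. It allows us to take logarithms in Section 4, where we prove Theorem~\ref{thm_main}. Section 5 contains the proofs of the other three theorems.

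\section{The factors of $U(n)$ and maps into odd spheres}

From now on spaces are $p$-completed, mapping spaces are replaced by their basepoint components, and cohomology has coefficients in $\Z_p$. The dimension of a completed finite complex means that of the complex. We orient $S_k$ so that its fundamental class pulls back to the cohomology suspension of $c_{k+1}$ in $U(k+1)$.

We use Sullivan's Galois symmetry~\cite{sullivan,AM}. The group $\mathrm{Gal}(\bar\Q/\Q)$ acts on the $p$-completed homotopy type of any diagram of varieties over $\Q$, compatibly with finite products, and its action on $H^2(\C\PP^\infty)$ realizes every element of $\Z_p^\times$. Choose an element $\psi$ which acts there by a primitive $(p-1)$st root of unity $\zeta$ and generates a closed subgroup of order prime to $p$. This subgroup is uniquely $p$-divisible, so we obtain an action of $\Lambda=\Z[1/p]$ in which $1$ acts as $\psi$. Let $\chi$ be the character of $\Lambda$ on $H^2(\C\PP^\infty)$. Then $\Lambda$ acts on $U(n)$ by loop maps, and on $\pi_*(S_k)$ by $\chi^{k+1}$.

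The finite quotients of $\Lambda$ have order prime to $p$, and its finite index subgroups are mod $p$ acyclic. Hence $H^i(\Lambda;\pi)=0$ for $i>0$ and every finitely generated $\Z_p$-module $\pi$ with $\Lambda$-action. If $\Lambda$ acts by loop maps on a loop space $G$ of finite type, put
\[
G_{[k]}=\map^*(K(\Z_p,1),BG)^{h\Lambda},
\]
where $\Lambda$ acts on $\Z_p$ by $\chi^{k+1}$. The forgetful map $\iota:G_{[k]}\to G$ identifies $\pi_*(G_{[k]})$ with the $\chi^{k+1}$-eigenspace of $\pi_*(G)$, and
\begin{equation}\label{weight}
\psi\circ\iota\simeq\iota^{\zeta^{k+1}},
\end{equation}
where the right side is a pointwise $p$-adic power. Suppose each $\pi_i(G)$ has a finite filtration on whose quotients $\Lambda$ acts by powers of $\chi$. The $p$-divisible group $\ker\chi$ then acts unipotently, hence trivially, so the product of the maps $\iota$ is an equivalence $\prod_{k\bmod(p-1)}G_{[k]}\simeq G$.

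We take $B_k=U(k+1)_{[k]}$. Passing to eigenspaces in the homotopy sequences of the fibrations $U(k)\to U(k+1)\to S_k$ shows that $B_k\simeq U(n)_{[k]}$ for $k<n<k+p$, and gives fibration sequences
\begin{equation}\label{Bfib}
B_{k-p+1}\longrightarrow B_k\overset{q}{\longrightarrow}S_k.
\end{equation}
By Bott's calculation~\cite{bott58}, $\pi_{2k}(B_k)=0$, $\pi_{2k+1}(B_k)\cong\Z_p$, and $q$ induces multiplication by $k!$ on $\pi_{2k+1}$.

The next map is a form of Lundell's unstable Bott map~\cite{lundell}. Its analogue for projective spaces was applied to gauge groups in~\cite{theriault17}.

\begin{lemma}\label{lemma_lundell}
For $k\geq0$ there is a lift $U(k+1)\to\Omega^2U(k+2)$ of the Bott map whose component $\beta:B_k\to\Omega^2B_{k+1}$ satisfies $\Omega^2q\circ\beta\simeq\pm(k+1)E^2\circ q$.
\end{lemma}

\begin{proof}
Let $L$ be the Hopf bundle over $S^2$. Embed $L\otimes\C^{k+1}$ in the trivial bundle $\C^{k+2}$, standardly at the basepoint, so that $L\otimes\C^k$ lies in $\C^{k+1}$. For $g\in U(k+1)$ and $x\in S^2$ let $g_x\in U(k+2)$ be $1\otimes g$ on $L_x\otimes\C^{k+1}$ and the identity on its complement. The map $(x,g)\mapsto g_xg^{-1}$ lifts the Bott map. Its projection to $S_{k+1}$ depends only on $x$ and $gU(k)$, so factors through $S^2\wedge S_k$.

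To find the degree, let $V$ be the bundle over $S^1\times U(k+1)$ clutched by $g$. The bundle clutched by $g_x$ is $(L\otimes V)\oplus L^{-(k+1)}$, with top Chern class $-(k+1)c_1(L)c_{k+1}(V)$. So the degree is $\pm(k+1)$. Finally, decompose $U(k+2)$ with $B_{k+1}$ as the leftmost factor. The other factors lie in $U(k+1)$, so the projection $U(k+2)\to S_{k+1}$ factors through $B_{k+1}$.
\end{proof}

The stabilization $S_k\to QS_k$ is $(2p(k+1)-3)$-connected~\cite{toda}. We give $S_k$ the unique multiplication for which this is an H-map. Since $p\geq5$, the same connectivity shows that it is homotopy associative and commutative, and that $E^2$ and the degree maps are H-maps. Thus $[Y,S_k]$ is a $\Z_p$-module for every CW-complex $Y$. It is profinite~\cite{sullivan}, so it has no nonzero infinitely $p$-divisible elements, and additive maps into it from $\Z_p$-modules are $\Z_p$-linear.

Since $\dim X<2p-3$, the stable cohomotopy of $X$ agrees with its cohomology in nonnegative degrees. A class $e\in H^i(X)$, $i>0$, is represented by a map $\tilde e:X\to\Omega S^{i+1}$, which we take to factor through $S^i$ when $i$ is odd. Let $W$ be $S_k$ or a unitary group. A map $\alpha:Y\to\Omega^iW$ defines a map $S^i\to\map(Y,W)$, which has a unique H-extension $\hat\alpha$ to $\Omega S^{i+1}$~\cite{james55}. Put
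\[
e\otimes\alpha=\hat\alpha\circ\tilde e\in[Y\times X,W].
\]
For $i=0$ let $1\otimes\alpha$ be $\alpha$ composed with the projection to $Y$. For $h\in H^{2m}(X)$ and $v\in[Y\times X,S_k]$ let $h\cdot v\in[Y\times X,S_{k+m}]$ be the restriction of $h\otimes E^{2m}v$ along the diagonal of $X$. This operation is induced by the unique map $X\times S_k\to S_{k+m}$ that is stably $h\wedge1$. It is linear in $v$, since additivity can be checked on $X\times S_k\times S_k$, which is in the stable range.

\begin{lemma}\label{lemma_pairing}
The following statements hold.
\begin{enumerate}
\item As $e$ runs over a homogeneous basis of $H^*(X)$, the maps $e\otimes-$ induce an isomorphism $\bigoplus_e\pi_*(\Omega^{|e|}W)\to\pi_*(\map(X,W))$.
\item For $W=S_k$ the class $e\otimes\alpha$ is linear in $e$, and $h\cdot(e\otimes\alpha)=he\otimes E^{2m}\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
The adjoints of the maps $\tilde e$ split $\Sigma X$ as a wedge of spheres, which gives (1).

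For (2), note that $\hat\alpha\circ\tilde e$ is the same for every representative $\tilde e$ of $e$. For $i$ even the representative is unique. For $i$ odd the ambiguity comes from the factor $\Omega S^{2i+1}$ of $\Omega S^{i+1}$, on which $\hat\alpha$ is trivial because $S_k$ is homotopy commutative. Linearity follows, as $\hat\alpha$ is an H-map.

Let $\varrho:\Omega\Sigma S_k\to S_k$ be the H-extension of the identity, so that $\hat\alpha=\varrho\circ\Omega\Sigma\alpha$. The H-maps $E^2\circ\varrho$ and $\Omega E$ agree on $S_k$, so they are homotopic. Hence $\Sigma^2(e\otimes\alpha)$ is the composite of $\Sigma^2\alpha$ with the map $\Sigma^2X\to S^{i+2}$ representing $e$. For $m\geq1$, the class $h\cdot v$ is $\varrho$ applied to the adjoint of $\Sigma^{2m+1}v$ precomposed with $\Sigma X\to S^{2m+1}\wedge X$, the map given by $h$ and the diagonal. When $v=e\otimes\alpha$ this composite is $\Sigma^{2m+1}\alpha$ precomposed with a representative of $he$, as required.
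\end{proof}

\section{Methods of linearizing Stiefel manifolds}

In this section we assume Case A. Put $N=n+d$, $\kappa=\min(2d,N)$ and $l=N-\kappa$. For a Hermitian vector space $V$ with $\kappa\leq\dim V\leq N$, let $Z(V)=\emb(\C^\kappa,V)$ be the manifold of linear isometric embeddings. Write $Z=Z(\C^N)=U(N)/U(l)$. If $\dim V=\kappa+i$, then $\dim Z(V)=\kappa(2i+\kappa)$, and the bound on $p$ gives
\begin{equation}\label{range}
3\dim Z(V)<2p(i+1)-3.
\end{equation}

We use the classical comparison of Stiefel manifolds with spaces of sections (cf.~\cite{james76}). Let $P=\C\PP^{\kappa-1}$ and $y=c_1(\mathcal O(1))$. Restricting an embedding to each line gives a section of the sphere bundle $S(\mathcal O(1)\otimes V)$ over $P$. Let $\QQ(V)$ be the $p$-completed space of sections of the bundle obtained by replacing each sphere $S$ with the homotopy fibre of $Q(S_+)\to QS^0$ over $1$. There is a natural map
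\[
\tau:Z(V)\longrightarrow\QQ(V).
\]
Being a homotopy fibre of a natural infinite loop map over a fixed point, $\QQ(V)$ has an operation $(x_1,x_2,x_3)\mapsto x_1-x_2+x_3$ which is natural in $V$.

\begin{lemma}\label{lemma_coordinates}
If $\dim V=\kappa+i$, there is an equivalence $Z(V)\simeq\prod_{k=i}^{i+\kappa-1}S_k$ under which $\tau$ is the product of the stabilization maps. For $V=\C^N$ it has the following properties.
\begin{enumerate}
\item The map $Z\to U(N)/U(k)$ is the projection onto the coordinates of index at least $k$. On $U(k+1)$ the $k$th coordinate is the standard projection to $S_k$.
\item The map $\psi$ multiplies the $k$th coordinate by $\zeta^{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\dim V$. A basepoint of $Z(V)$ gives a section of the sphere bundle, and the resulting fibrewise suspension spectrum is trivial because $\dim P<2p-3$. Regard the powers of $y$ as stable cohomotopy classes. Then
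\[
\QQ(V)\simeq\map(P,QS^{2v-1})\simeq\prod_{k=i}^{v-1}QS_k,
\]
where the $k$th coordinate is the coefficient of $y^{v-1-k}$. By~(\ref{range}), $\tau$ lifts uniquely to $\prod S_k$. The cohomology class on $U(V)\times P$ determined by $\tau$ is the difference class of the base section and its translate. This is the suspension of the Euler class $\sum_ac_{v-a}y^a$ of $\mathcal O(1)\otimes V$. So the $k$th coordinate pulls the fundamental class back to the suspension of $c_{k+1}$, and the lift is a cohomology isomorphism.

The construction commutes with restriction to a projective subspace of $P$, which gives the first part of (1). The second part follows because $U(k+1)\to U(N)/U(k)$ factors through $S_k$, on which the $k$th coordinate has degree one.

For (2), replace isometric embeddings by injective linear maps, and the sphere bundle by the complement of the zero section. The evaluation map from $Z\times P$ to this bundle and the base section are defined over $\Q$. Hence $\tau$ intertwines $\psi$ with the infinite loop map of a self-map of the spectrum $\bigvee_k\Sigma^\infty S_k$. There are no nonzero maps between distinct summands, so this self-map is diagonal, and cohomology shows that its degrees are $\zeta^{k+1}$. Now apply~(\ref{range}).
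\end{proof}

Give $Z$ the product H-structure, with basepoint $0$. The dimension of $U(N)$ is in general far beyond the stable range of $Z$, so the next lemma cannot be checked stably. Instead we use naturality in $V$, in the spirit of Weiss~\cite{weiss}.

\begin{lemma}\label{lemma_affine}
The two maps $U(N)\times Z\times Z\to Z$ given by $g(x+x')$ and $gx-g0+gx'$ are homotopic.
\end{lemma}

\begin{proof}
Work in the homotopy theory of continuous functors on Hermitian spaces $V$ with $\kappa\leq\dim V\leq N$ and their isometric embeddings. Before completion, $Z^3$ is a compact smooth $U(N)$-manifold, so it is a finite $U(N)$-CW-complex~\cite{illman}. The stabilizer of a triple of embeddings is the unitary group of the complement of their span. The cells therefore have the form $\emb(\C^v,\C^N)\times D^a$ with $\kappa\leq v\leq N$.

For $V\subset\C^N$, the fixed points of $U(V^\perp)$ in $Z^3$ and in $\emb(\C^v,\C^N)$ are $Z(V)^3$ and $\emb(\C^v,V)$. Taking fixed points thus presents the functor $Z(-)^3$ as a finite cell complex with cells $\emb(\C^v,-)\times D^a$. Evaluation at $\C^v$ shows that $a\leq3\dim Z(\C^v)$.

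We lift the natural transformation
\[
Z(V)^3\longrightarrow\QQ(V),\qquad(x_1,x_2,x_3)\longmapsto\tau x_1-\tau x_2+\tau x_3
\]
to the completion of $Z(V)$, one cell at a time. By the Yoneda Lemma, the obstruction on a cell $\emb(\C^v,-)\times D^a$ lies in $\pi_a(\QQ(\C^v),Z(\C^v))$. This vanishes by Lemma~\ref{lemma_coordinates} and~(\ref{range}).

At $V=\C^N$ the lift is a map $t:Z^3\to Z$ which commutes with the action of $U(N)$ up to homotopy. By~(\ref{range}) its non-equivariant homotopy class is determined by $\tau\circ t$, so $t\simeq x_1-x_2+x_3$. Setting $x_2=0$ gives the lemma.
\end{proof}

Let $\omega:U(N)\to Z$ be the projection $g\mapsto g0$. Put $\mathcal T=\prod_{k=n}^{N-1}\map(X,S_k)$, and define
\[
C:\map(X,Z)\longrightarrow\mathcal T,\qquad(Cv)_k=\sum_{i\geq0}c_i(\xi)\cdot v_{k-i},
\]
where $v_k=0$ for $k<l$.

\begin{lemma}\label{lemma_fibration}
There is a homotopy fibration sequence $\G(\xi)\to\map(X,U(N))\xrightarrow{C\omega}\mathcal T$ in which the first map is the inclusion of a subgroup.
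\end{lemma}

\begin{proof}
Since $\dim X\leq2d+1$, we can write $\xi\oplus\nu=\C^N$, where $\nu$ is a rank $d$ subbundle of the trivial bundle $\C^\kappa\subset\C^N$. Let $W\to X$ have fibres $\emb(\nu_x,\C^N)$. Then $\G(\xi)$ is the fibre of the restriction map from $\map(X,U(N))$ to the sections of $W$. This map is induced by $\omega$ and the restriction $X\times Z\to W$.

The fibrewise version of $\tau$ gives a stable cohomotopy class on $W\times_X\PP(\nu)$. By the Leray-Hirsch Theorem it is a polynomial $f(y)$ of degree less than $d$, with coefficients in the stable cohomotopy of $W$. Since $\dim\PP(\nu)<2p-3$, the relation $y^d+c_1(\nu)y^{d-1}+\dots+c_d(\nu)=0$ holds in stable cohomotopy. So the pullback of $f$ to $X\times Z$ is the remainder of $\sum_kv_ky^{N-1-k}$ on division by this polynomial, where the $v_k$ are the coordinates of $Z$.

Multiply $f$ by the formal inverse $y^{-d}\sum_ic_i(\xi)y^{-i}$ of the polynomial, and take the coefficient of $y^{n-1-k}$ for $n\leq k<N$. This gives a map $W\to\prod_{k=n}^{N-1}QS_k$. On each fibre it is $\tau$. Multiples of the polynomial contribute no negative powers of $y$, so on $X\times Z$ its $k$th coordinate is $\sum_ic_i(\xi)v_{k-i}$. Both $W$ and $X\times Z$ have dimension less than $2p(n+1)-3$. Hence the map lifts to $\prod S_k$, the lift trivializes the completed bundle $W$, and the restriction map becomes $C$.
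\end{proof}

\section{The homotopy types of $\G(\xi)$}

\subsection{Finite complexes}

We continue to assume Case A. For a CW-complex $Y$ put
\[
\Gamma=[Y\times X,U(N)],\qquad A=[Y\times X,Z]=\bigoplus_{k=l}^{N-1}A_k,\qquad A_k=[Y\times X,S_k].
\]
By Lemma~\ref{lemma_affine}, $\Gamma$ acts on $A$ by $gv=J(g)v+\omega(g)$ with $J(g)$ linear. This defines a representation $\rho$ of $\Gamma$ on $A\oplus\Z_p$, and $\rho(\psi g)=\psi\rho(g)\psi^{-1}$, where $\psi$ fixes $\Z_p$. Let $F_k=\bigoplus_{i\leq k}A_i$, and let $A^s$ consist of the classes that are trivial on $Y\times X^{(s-1)}$. We say that $g$ is \emph{based} if it is trivial on $Y\times\{x_0\}$, and that it has \emph{weight} $k$ if $\psi g=g^{\zeta^{k+1}}$. Weights are read modulo $p-1$.

\begin{lemma}\label{lemma_filtration}
Each $J(g)$ preserves all $F_i$ and $A^s$. If $g$ is based, then $J(g)-1$ maps $A^s$ into $A^{s+1}$. If $g$ has weight $k\not\equiv-1$, then $J(g)-1$ maps $F_i$ into $F_{i-1}$.
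\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lemma_coordinates}(1) and naturality in $X$. The map $(g,v)\mapsto gv-g0-v$ factors through $U(N)\wedge Z$. If $g$ is based and $v\in A^s$, the restriction of $J(g)v-v$ to $Y\times X^{(s)}$ therefore factors through the reduced diagonal $X^{(s)}\to X\wedge(X/X^{(s-1)})$, which is null homotopic.

For the last claim let $a=\zeta^{k+1}$. Then $a-1$ is a unit, and $h=g^{1/(a-1)}$ also has weight $k$. Since $\psi$ is a scalar on $F_i/F_{i-1}$, the operators $J(h)$ and $J(h^a)=\psi J(h)\psi^{-1}$ agree there. So $J(g)=J(h^{a-1})$ is the identity there.
\end{proof}

Write $\sum_{i=1}^{p-1}(-1)^{i-1}(x-1)^i/i=\sum_ta_tx^t$, and define
\[
\tilde\omega:U(N)\to Z,\qquad\tilde\omega(g)=\sum_ta_t\,\omega(g^t).
\]
Let $g_0:Y\to U(N)$ be trivial or of weight $k\not\equiv-1$. Let $\Gamma'\subset\Gamma$ be the subgroup of elements whose restriction to $Y\times\{x_0\}$ is a $p$-adic power of $g_0$. Filter $A$ by giving $F_i\cap A^s$ degree $s+N-1-i$, which lies between $0$ and $4d$, and put $\Z_p$ in degree $-1$. By Lemma~\ref{lemma_filtration}, $\rho(g)-1$ raises this filtration for all $g\in\Gamma'$. Since $4d+2\leq p$, any product of $p$ such operators is zero.

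Thus $\log\rho(g)$ is defined for $g\in\Gamma'$, and its component $\Z_p\to A$ is $\tilde\omega(g)$. Lazard's inversion of the Baker-Campbell-Hausdorff formula~\cite{lazard} holds over $\Z_{(p)}$ in degrees less than $p$. So for $g_1,\dots,g_s\in\Gamma'$ there is an element $g$, equal to $g_1\cdots g_s$ times $p$-adic powers of iterated commutators, such that
\begin{equation}\label{lazard}
\tilde\omega(g)=\tilde\omega(g_1)+\dots+\tilde\omega(g_s).
\end{equation}

\begin{lemma}\label{lemma_generators}
Let $k<N$, let $\gamma:Y\to\Omega^iB_k$ be a map, and let $e\in H^i(X)$, with $e=1$ if $i=0$. Put $g=e\otimes\iota\gamma$, and interpret $e\otimes q\gamma\in A_k$ as zero if $k<l$.
\begin{enumerate}
\item If $i>0$ or $k\not\equiv-1$, then $\tilde\omega(g)=e\otimes q\gamma$.
\item If $i=0$ and $k\equiv-1$, then $\omega(g)=e\otimes q\gamma$.
\item If $i>0$ and $k\equiv m-1$ with $1\leq m\leq d$, then $J(g)=1$.
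\end{enumerate}
\end{lemma}

\begin{proof}
First suppose that $i=0$, or that $X=S^i$ and $e$ is the fundamental class. By~(\ref{weight}), $g$ has weight $k$. If $k<l$, then $g$ lies in $U(l)$ and (1) and (2) are clear. Otherwise $\omega(g)$ lies in $F_k$ and has $k$th coordinate $q\gamma$, by Lemma~\ref{lemma_coordinates}(1). In case (2), $\omega(g)$ is fixed by $\psi$, so it lies in $A_k$. In case (1) we have
\begin{equation}\label{logweight}
\psi\log\rho(g)\,\psi^{-1}=\zeta^{k+1}\log\rho(g),
\end{equation}
so $\tilde\omega(g)\in A_k$. By Lemma~\ref{lemma_filtration}, $\tilde\omega(g)=\omega(g)$ if $i>0$, and $\tilde\omega(g)\equiv\omega(g)$ modulo $F_{k-1}$ if $i=0$. Hence $\tilde\omega(g)=q\gamma$.

For general $X$ and $i$ odd, naturality shows that (1) holds and that $g$ has weight $k$. For $i>0$ even, $\tilde e$ factors through the James filtration $J_t(S^i)$ with $ti\leq\dim X$. The quotient map $(S^i)^t\to J_t(S^i)$ has a section after suspension, so both statements can be checked on $(S^i)^t$. There $g$ is the product of the $t$ pullbacks of $\iota\gamma$. These commute, because the Samelson square of an even-dimensional class has order at most two. So their logarithms add, and both statements follow.

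In case (3), equation~(\ref{logweight}) says that $\log J(g)$ can map $A_a$ to $A_b$ only if $b\equiv a+m$ modulo $p-1$. It preserves the $F_a$, so also $b\leq a$. Then $0<m+a-b<3d\leq p-1$, which is impossible. Thus $\log J(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} in Case A]
We first note that $C\tilde\omega$ can replace $C\omega$ in Lemma~\ref{lemma_fibration}, without changing the homotopy exact sequence. Indeed $C\tilde\omega(g)=\sum_ta_tC\omega(g^t)$ is trivial on $\G(\xi)$, because this is a subgroup. The $t$th power map is multiplication by $t$ on the absolute homotopy groups and on the relative ones in degrees at least two, and $\sum_tta_t=1$.

For each $w\in\Z$ and $\ep\in\{0,1\}$, let $f_{w,\ep}:D_{w,\ep}\to T_{w,\ep}$ be given by formula~(\ref{model}), keeping only the indices $m$ with $N-p<w+m<N$. Let $L'_{w,\ep}$ be its homotopy fibre. Take $Y=D_{w,\ep}$. Its factors are indexed by basis elements $e$ of $H^*(X)$. Let $\gamma_e$ be the projection onto the factor indexed by $e$, and put $g_e=e\otimes\iota\gamma_e$.

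Suppose that $e=1$ does not occur, or that $w\not\equiv-1$. Then the $g_e$ lie in a common subgroup $\Gamma'$, and~(\ref{lazard}) and Lemma~\ref{lemma_generators}(1) give an element $g$ with
\[
\tilde\omega(g)=\sum_ee\otimes q\gamma_e.
\]
In the remaining case put $g=\big(\prod_{e\neq1}g_e\big)g_1$. By Lemma~\ref{lemma_generators}(3) each $g_e$ with $e\neq1$ acts by a translation, so the same formula holds with $\omega$ in place of $\tilde\omega$.

Regard $g$ as a map $D_{w,\ep}\to\map(X,U(N))$. By Lemma~\ref{lemma_pairing}(2), its composite with $C\tilde\omega$, respectively $C\omega$, is homotopic to $f_{w,\ep}$ followed by the map $T_{w,\ep}\to\mathcal T$ given by $(\alpha_e)\mapsto\sum e\otimes\alpha_e$. We obtain a map of fibration sequences, and hence a map $L'_{w,\ep}\to\G(\xi)$.

Commutators induce zero on homotopy groups. So Lemma~\ref{lemma_pairing}(1) and the decomposition of $U(N)$ show that
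\[
\bigoplus_{w,\ep}\pi_*(D_{w,\ep})\to\pi_*(\map(X,U(N)))\qquad\text{and}\qquad\bigoplus_{w,\ep}\pi_*(T_{w,\ep})\to\pi_*(\mathcal T)
\]
are isomorphisms. By the Five Lemma the product map $\prod L'_{w,\ep}\to\G(\xi)$ is an equivalence.

It remains to reindex. The space $L'_{w,\ep}$ is a point unless $n-p<w<N$, and it equals $L_{w,\ep}(\xi)$ if $N-p<w<n$. If $n\leq w<N$, then $f_{w,\ep}$ is a product of loops of the maps $q$ followed by a unitriangular equivalence. By~(\ref{Bfib}), $L'_{w,\ep}\times L'_{w-p+1,\ep}$ is then $\prod_mH_m\otimes\Omega^{2m+\ep}B_{w-p+1+m}$. This is $L_{w-p+1,\ep}(\xi)$, since $w-p+1+d<n$.
\end{proof}

\subsection{Simply connected 6-manifolds}

In Case B a direct calculation replaces Section 3.

\begin{proof}[Proof of Theorem~\ref{thm_main} in Case B]
Write $M$ for the manifold, $b_i$ for its Betti numbers, and $G=U(n)$. Assume $b_2\geq1$. If $b_2=0$, the same proof applies with the 2- and 4-cells omitted.

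We first reduce to $S^2\times S^4$. At $p$ the manifold has a minimal cell structure with cells in dimensions $0,2,3,4,6$, and the quotient $M/M_3$ by its 3-skeleton is a wedge of spheres. Write $c_2(\xi)=a_2z$, where $z$ is part of a basis of $H^4(M)$, and let $a_3$ be the Chern number $c_3(\xi)$. Let $K=S^4\vee S^6$, and let $\varphi:M/M_3\to K$ represent $z$ and the fundamental class. Then $\xi$ is pulled back from a map $\xi_0:K\to BG$ with Chern numbers $a_2,a_3$.

The gauge group is the homotopy fibre of the map $\partial:\map(M_3,G)\to\map^*(M/M_3,BG)$ which changes the trivialization over $M_3$. Since $\Sigma M_3$ is a retract of $\Sigma M$, the restriction $\map(M,G)\to\map(M_3,G)$ has a section $f\mapsto\bar f$. By naturality $\partial f$ is the composite
\[
M/M_3\overset{\Delta}{\longrightarrow}K\wedge M_+\xrightarrow{1\wedge\bar f}K\wedge G_+\longrightarrow BG.
\]
Here $\Delta$ is given by $\varphi$ and the diagonal, and the last map is adjoint to the orbit map of $\xi_0$ under conjugation. At $p$ the map $\Delta$ is determined by its effect on homology. It therefore factors as
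\[
M/M_3\overset{\varphi}{\longrightarrow}K\longrightarrow K\wedge S^2_+\xrightarrow{1\wedge h}K\wedge M_+,
\]
where $h:S^2\to M_3$ is Poincar\'e dual to $z$, and the middle map is the map $\Delta$ for $S^2\times S^4$. Now $h$ includes a wedge summand and $\varphi$ projects onto one. So $\G(\xi)$ is the product of $(\Omega^2G\times\Omega^4G)^{b_2-1}\times(\Omega^3G)^{b_3}$ and the gauge group $\G$ over $S^2\times S^4$ with Chern numbers $a_2,a_3$. The right side of Theorem~\ref{thm_main} splits in the same way, so it suffices to treat $\G$.

Let $\partial_m:G\to\Omega^{2m-1}G$ be adjoint to the Samelson product of a generator of $\pi_{2m-1}(G)$ with the identity. Since $\map(S^2,G)=\Omega^2G\rtimes G$, the group $\G$ is the homotopy pullback of the orbit maps of the two subgroups. By Lang's theorem~\cite{lang} and the formula for $\partial$ these are, up to units,
\begin{equation}\label{pullback}
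G\xrightarrow{(a_2\partial_2,\ a_3\partial_3)}\Omega^3G\times\Omega^5G\xleftarrow{(0,\ a_2\Omega^2\partial_2)}\Omega^2G.
\end{equation}

Let $\Lambda$ act on $S^2=\C\PP^1$ and its smash powers. The homotopy class of $\xi_0$ is invariant, so the vanishing of the cohomology of $\Lambda$ lets us choose $\xi_0$ to be equivariant. Then $\G\simeq\prod_{w=n-p+1}^{n-1}\G_{[w]}$. Restrict the pullback square to $\G_{[w]}$, whose map to $G$ factors through $B_w$, and project the two looped terms onto their corresponding factors. The equivariant loop map $\Omega^2\partial_2$ commutes with these projections. We get a homotopy commutative square with $\G_{[w]}$ mapping to
\[
B_w\longrightarrow\Omega^3(G_{[w+2]})\times\Omega^5(G_{[w+3]})\longleftarrow\Omega^2(G_{[w+1]}).
\]
It is a homotopy pullback, as one sees by taking an eigenspace in the Mayer-Vietoris sequence of~(\ref{pullback}).

We now identify the component $B_k\to\Omega^{2m-1}(G_{[k+m]})$ of $\partial_m$, for $n-p<k<n$ and $m=2,3$. If $k+m<n$ it is trivial, since $U(m)$ and $U(k+1)$ can be conjugated to commute. Otherwise $G_{[k+m]}\simeq U(k+m)_{[k+m]}\simeq B_{k+m-p+1}$, so we may calculate in $U(k+m)$. By Bott~\cite{bott60} the commutator there is, up to sign, the composite
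\[
U(m)\wedge U(k+1)\longrightarrow S_{m-1}\wedge S_k\overset{E}{\longrightarrow}\Omega S_{k+m}\longrightarrow U(k+m).
\]
As $(m-1)!$ is a unit, the component is a unit multiple of $E^{2m}q$ followed by the looped connecting map of~(\ref{Bfib}). The fibre of that connecting map is $\Omega^{2m}B_{k+m}$.

Hence $\G_{[w]}$ is the fibre of a map of the form~(\ref{model}), with off-diagonal entries unit multiples of $a_2:H_0\to H_2$, $a_3:H_0\to H_3$ and $a_2:H_1\to H_3$. Rescaling the bases of $H_1,H_2,H_3$ removes the units. When $w=n-1$ the last entry is absent, and $G_{[w+1]}$ is the fibre of $q:B_n\to S_n$. This also agrees with~(\ref{model}), in which the row $m=1$ is then present and clears that entry. Thus $\G_{[w]}\simeq L_{w,0}$.
\end{proof}

\section{Applications}

We first use row and column operations in~(\ref{model}) to construct equivalences. We then distinguish the resulting spaces, using homotopy groups and $v_1$-periodic $K$-theory.

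\subsection{Equivalences between gauge groups}

Fix $w$ and $\ep$, and put $t=n-w\geq1$. If $t>d$, then $L_{w,\ep}(\xi)$ is independent of $\xi$, so assume $t\leq d$. Let $H$ be the sum of the $H_m$ with $w+m\geq0$, and put $f_m=(w+m)!$. A linear map is \emph{filtered} if it sends each $H_m$ into $H_{\geq m}$. Any filtered map $F:H\to H_{\geq t}$ defines a homotopy fibre $L(F)$ as in~(\ref{model}). In this notation $L_{w,\ep}(\xi)=L(\mathrm{pr}\circ c(\xi))$, where $\mathrm{pr}:H\to H_{\geq t}$ is the projection.

\begin{lemma}\label{lemma_operations}
Let $S$ and $T$ be filtered automorphisms of $H_{\geq t}$ and $H$. If each component $H_m\to H_{m'}$ of $T$ is divisible by $f_{m'}/f_m$, then $L(SFT)\simeq L(F)$.
\end{lemma}

\begin{proof}
Together with the suspension maps, $S$ defines a self-equivalence of the target of~(\ref{model}). If $\ep=0$, we may move a scalar from $T$ to $S$ and assume that the component $H_0\to H_0$ of $T$ is the identity. Then all remaining sums and scalar multiples are formed in loop spaces, where $q$ is additive. By Lemma~\ref{lemma_lundell}, the iterate $\beta^{m'-m}$ covers $\pm(f_{m'}/f_m)E^{2(m'-m)}$. So $T$ lifts to a self-map of the source of~(\ref{model}). The lift is triangular with invertible diagonal, and hence is an equivalence.
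\end{proof}

If $r=0$, then every $f_{m'}/f_m$ is a unit, and we can take $T=c(\xi)^{-1}$. Thus $L_{w,\ep}(\xi)$ is independent of $\xi$, which proves the first part of Theorem~\ref{thm_class}.

From now on let $r\geq1$. Put $s=t-j$, so that $w+s=n-j$. For $m\leq m'$, the number $f_{m'}/f_m$ is $p^r$ times a unit if $m<s\leq m'$, and is a unit otherwise. Put $m_-=\min(s,t)$ and $m_+=\max(s,t)$. For a linear map $\Theta:H_{<m_-}\to H_{\geq m_+}$, write $L[\Theta]=L(\mathrm{pr}\circ(1+\Theta))$.

\begin{lemma}\label{lemma_normal form}
The homotopy type of $L[\Theta]$ depends only on $\Theta$ modulo $p^r$, up to filtered automorphisms of its source and target. Moreover $L_{w,\ep}(\xi)\simeq L[\Theta_i(\xi)]$ for $i=2(m_--1)+\ep$, where $\Theta_i=0$ if $i<0$.
\end{lemma}

\begin{proof}
The first part follows from Lemma~\ref{lemma_operations}, using block diagonal automorphisms and those of the form $1+p^r\Theta'$.

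Suppose $j\geq0$. On $H_{<s}\oplus H_{[s,t)}\oplus H_{\geq t}$ write $\mathrm{pr}\circ c(\xi)=(C_1,C_2,C_3)$. Since $C_3$ is unitriangular, a filtered automorphism of $H_{\geq s}$ changes this to $(C_1,0,1)$. The block $C_1$ reduces to $\Theta_i(\xi)$.

Suppose $j<0$. Let $c'$ and $c''$ be the diagonal blocks of $c(\xi)$ on $H_{<s}\oplus H_{\geq s}$, and let $u$ be the off-diagonal block of its inverse $c(-\xi)$. Then
\[
c(\xi)=\begin{pmatrix}1&0\\0&c''\end{pmatrix}\begin{pmatrix}1&0\\-u&1\end{pmatrix}\begin{pmatrix}c'&0\\0&1\end{pmatrix}.
\]
Lemma~\ref{lemma_operations} removes the outer factors. A row operation then clears the restriction of $u$ to $H_{[t,s)}$, leaving $-\Theta_i(\xi)$.
\end{proof}

The map $\Theta$ can be nonzero only if $1\leq m_-\leq m_+\leq d$. We call such pairs $(w,\ep)$ \emph{essential}. They satisfy $w\geq p-d\geq2$, and every $\Theta_i$ which can be nonzero arises from exactly one of them.

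\begin{proof}[Proof of Theorem~\ref{thm_general r}]
Part (1) follows from Theorem~\ref{thm_main} and Lemma~\ref{lemma_normal form}.

For (2) we calculate homotopy groups, as Sutherland did over spheres~\cite{sutherland}. Let $(w,\ep)$ be essential, and put $f=(n-j-1)!$. Since $\pi_{2k}(B_k)=0$ and $q$ is multiplication by $k!$ on $\pi_{2k+1}$, we have
\[
\pi_{2w-\ep}(L[\Theta])\cong\frac{H_{[t,m_+)}}{fH_{[t,m_+)}}\oplus\frac{H_{\geq m_+}}{f(\operatorname{im}\Theta+p^rH_{\geq m_+})}.
\]
By the Smith normal form, this group determines the cokernel of $\Theta$ modulo $p^r$.

The other factors $L_{w',\ep'}(\xi)$ contribute groups to $\pi_{2w-\ep}(\G(\xi))$ which are independent of $\xi$. This is clear if $w'<n-d$. Otherwise, as $2d-1<2p-3$, the only nonzero homotopy group of the target of~(\ref{model}) in degrees at most $2w-\ep+1$ is in degree $2w'+1-\ep'$. The contribution is therefore either a homotopy group of the source, or the kernel of a rationally surjective map between fixed free modules. Cancellation of finitely generated $\Z_p$-modules gives (2).

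Part (3) follows by taking $\xi'$ trivial, since $\Theta_0(\xi)$ sends $1$ to $\sum_{k>|j|}u_k(\xi)$.
\end{proof}

\subsection{The classification}

Now let $r=1$, and fix an essential pair $(w,\ep)$. By Gaussian elimination, filtered automorphisms over $\Z/p$ bring $\Theta_i(\xi)$ to a matrix of zeros and ones with at most one nonzero entry in each row and column. Let $\mu(m,m')$ be the number of ones in the block $H_m\to H_{m'}$. Filtered automorphisms preserve the ranks of the maps $\Theta_{i,a,b}$, so
\begin{equation}\label{ranks}
\operatorname{rank}\Theta_{i,a,b}(\xi)=\sum_{m\geq m_--1-a,\ m'\leq m_++b}\mu(m,m').
\end{equation}
Thus the ranks and the numbers $\mu(m,m')$ determine each other.

By Lemma~\ref{lemma_normal form}, $L_{w,\ep}(\xi)$ is a product of spaces of three kinds. A basis element of $H_m$ which is not involved in a nonzero entry gives $\Omega^{2m+\ep}B_{w+m}$ if $m<t$, and $\Omega^{2m+\ep}B_{w+m-p+1}$ if $m\geq t$. Each nonzero entry gives the homotopy fibre of
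\begin{equation}\label{piece}
E^{2(m'-m)}q+q:\Omega^{2m+\ep}B_{w+m}\times\Omega^{2m'+\ep}B_{w+m'}\longrightarrow\Omega^{2m'+\ep}S_{w+m'},
\end{equation}
where $m<s\leq m'$. The homotopy group calculated above sees only the total number of these pieces. We need an invariant that sees $m$ and $m'$.

Let $\Phi$ be Bousfield's $v_1$-stabilization functor from pointed spaces to spectra, and let $K^*$ denote $p$-adic $K$-theory. The functor $\Phi$ preserves fibration sequences, and there is a natural homomorphism $K^{-1}(W)\to K^{-1}(\Phi W)$ commuting with the Adams operations $\Psi^a$ for $p\nmid a$. We use the following theorem of Bousfield~\cite[Theorem 8.1]{bousfield99} (see also~\cite{bousfield05}). If $W$ is $S^{2k+1}$ or $SU(k+1)$, then $K^0(\Phi W)=0$, and this homomorphism induces an isomorphism
\[
PK^{-1}(W)/\theta\cong K^{-1}(\Phi W),
\]
where $P$ denotes primitives and $\theta=\Psi^p/p$ on $\tilde K^0(\Sigma W)$. In particular $K^{-1}(\Phi S_k)=\Z/p^k$, and by naturality $E^2$ matches the standard generators.

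Fix an integer $g$ which generates $\Z_p^\times$ topologically, and regard $K$-groups as modules over $\Z_p[\Psi^g]$. Let $K_m=K^*(\Phi\Omega^{2m+\ep}B_{w+m})$, and let $\sigma_m\in K_m$ be the pullback along $q$ of the standard generator. Let $\lambda(k)$ be the sum of the nonnegative terms of $k,k-(p-1),k-2(p-1),\ldots$. It is strictly increasing for $k\geq0$.

\begin{lemma}\label{lemma_modules}
The following statements hold.
\begin{enumerate}
\item The module $K_m$ is concentrated in one parity, determined by $\ep$, and $\Psi^g$ acts on its composition factors by $g^{w+1}$. The element $\sigma_m$ has order $p^{w+m}$, and $K_m/\sigma_m$ has length $\lambda(w+m-p+1)$.
\item The module $K_m$ is cyclic, and $\beta$ induces a surjection $K_{m+1}\to K_m$ sending $\sigma_{m+1}$ to $\pm(w+m+1)\sigma_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction from the fibrations~(\ref{Bfib}), whose long exact sequences are short exact for reasons of parity.

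For (2), recall that $PK^{-1}(SU(k+1))\cong\tilde K^0(\C\PP^k)$ is spanned by the classes $\mathcal O(a)-1$, and that $\theta$ replaces $a$ by $pa$. The quotient by $\theta$ is therefore generated by $\mathcal O(1)-1$ under the operations $\Psi^a$ with $p\nmid a$. It is finite, so $\Psi^g$ suffices. As $\Phi S^1$ is trivial and $B_k$ is a retract of $U(k+1)$, the module $K^{-1}(\Phi B_k)$ is generated by the class of the inclusion $B_k\to U$. This inclusion factors through the lift $B_k\to\Omega^2U(k+2)$ of Lemma~\ref{lemma_lundell}, which thus induces a surjection. By (1), the summands belonging to factors other than $B_{k+1}$ map to zero. So $\beta$ induces a surjection, and Lemma~\ref{lemma_lundell} gives the image of $\sigma_{m+1}$.
\end{proof}

The three kinds of factors of $L_{w,\ep}(\xi)$ have the modules
\[
K_m,\qquad K_m/\sigma_m,\qquad K_{m,m'}=(K_m\oplus K_{m'})/(\sigma_m+\sigma_{m'}).
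\]
Since $\sigma_{m'}$ has larger order than $\sigma_m$, the map~(\ref{piece}) is injective on $K^*\Phi$, and $K_m$ embeds in $K_{m,m'}$.

\begin{lemma}\label{lemma_detect}
The module $K^*(\Phi L_{w,\ep}(\xi))$ determines the numbers $\mu(m,m')$.
\end{lemma}

\begin{proof}
Let $R$ be the image of $\Z_p[\Psi^g]$ in $\operatorname{End}(K_d)$. It is a finite local ring with residue field $\Z/p$. Call its maximal ideal $\mathfrak m$. Choose a generator $v_d$ of $K_d$, let $v_m\in K_m$ be its image, and let $I_m\subset R$ be the annihilator of $K_m$. Then $I_0\supset I_1\supset\cdots$. Choose $z\in R$ with $zv_d=\sigma_d$. By Lemma~\ref{lemma_modules}, $zv_m$ is a unit multiple of $\sigma_m$ if $m\geq s$, and of $p\sigma_m$ if $m<s$.

For a finite $R$-module $K$ and an ideal $I$, let $K(I)\subset K/\mathfrak mK$ be the image of the submodule annihilated by $I$. For $s\leq b\leq d$ and $c\geq0$, let $\delta_{b,c}(K)$ be the codimension of $K(I_b)\cap K(p^cz)$ in $K/\mathfrak mK$. This is additive on direct sums. We calculate it for $m<s\leq m'$, writing $[\,\cdot\,]$ for $1$ if a statement holds and $0$ otherwise.

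The generator of $K_m$ is annihilated by $I_b$, and it is annihilated by $p^cz$ exactly when $c+1\geq w+m$. So
\[
\delta_{b,c}(K_m)=[w+m>c+1].
\]

The cyclic module $K_{m'}/\sigma_{m'}=R/(I_{m'},z)$ is nonzero, because $w+m'\geq p$. It is annihilated by $z$, and by $I_b$ if $m'\leq b$. If $m'>b$, its quotient by $I_b$ is $K_b/\sigma_b$, which has smaller length. So
\[
\delta_{b,c}(K_{m'}/\sigma_{m'})=[m'>b].
\]

Finally let $K=K_{m,m'}$. Since $K/Rv_m=K_{m'}/\sigma_{m'}$, the image of $v_m$ spans a subspace of codimension one in $K/\mathfrak mK$. This subspace lies in $K(I_b)$. It also lies in $K(z)$, because $z$ annihilates $v_m+p\alpha v_{m'}$ for a suitable unit $\alpha$. Let $x\in K$ have image outside this subspace. Then $x$ generates $K_{m'}/\sigma_{m'}$, so it is not annihilated by $I_b$ if $m'>b$. Also $zx$ is a unit multiple of $\sigma_m$, so $x$ is not annihilated by $p^cz$ if $w+m>c$. If neither inequality holds, both ideals annihilate $K$. So
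\[
\delta_{b,c}(K_{m,m'})=[m'>b\text{ or }w+m>c].
\]

Each piece~(\ref{piece}) replaces a summand $K_m\oplus K_{m'}/\sigma_{m'}$ of the module for the trivial bundle by $K_{m,m'}$. The values of $\delta_{b,c}$ for $\xi$ and for the trivial bundle therefore differ by
\[
\sum_{m,m'}\mu(m,m')\Big([m'\leq b]\,[w+m>c]-[w+m>c+1]\Big).
\]
For $b=d$ this is the number of pieces with $w+m=c+1$. Varying $c$ determines $\sum_{m'}\mu(m,m')$ for every $m$, and hence the contribution of the second term. The contribution of the first term is then known for all $b$ and $c$, and it determines every $\mu(m,m')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_class}]
The case $r=0$ was proved after Lemma~\ref{lemma_operations}. Let $r=1$. If the ranks for $\xi$ and $\xi'$ agree, then so do the numbers $\mu(m,m')$, and Theorem~\ref{thm_main} and Lemma~\ref{lemma_normal form} give $\G(\xi)\simeq_p\G(\xi')$.

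Conversely, an equivalence induces an isomorphism $K^*(\Phi\G(\xi))\cong K^*(\Phi\G(\xi'))$ commuting with $\Psi^g$. The statements about parity and eigenvalues in Lemma~\ref{lemma_modules}(1) hold for all $(w,\ep)$, and $w$ runs through distinct residues modulo $p-1$. So the isomorphism preserves the summands belonging to the factors $L_{w,\ep}$. By Lemma~\ref{lemma_detect} and~(\ref{ranks}) the ranks agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_six}]
Part (1) is the case $r=0$. In the other cases $u_1=0$, $u_2=\pm c_2$ and $u_3=\pm c_3$. In (2) we have $|j|=2$, and the only possible nonzero entry is $c_3:H^0\to H^6$. The claim follows from Lemma~\ref{lemma_normal form} and Theorem~\ref{thm_general r}(2).

In (3) we have $|j|\leq1$ and $r=1$. The possible nonzero entries are $c_2:H^0\to H^4$, $c_2:H^2\to H^6$ and $c_3:H^0\to H^6$. If $c_2\not\equiv0$, the first two have rank one, by Poincar\'e duality. Any $\Theta_{i,a,b}$ which contains the third also contains one of the first two, and a row or column operation then clears the third. So the ranks are constant on each of the three classes. The ranks of the maps $\Theta_{0,0,b}$ separate the classes, and Theorem~\ref{thm_class} completes the proof.
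\end{proof}

\end{document}
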